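# All Darboux Transformations of the Supersymmetric Korteweg–de Vries Equation

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** We determine all Darboux transformations between spectral problems of the Manin–Radul–Mathieu sKdV equation over a Grassmann algebra. If two such problems are intertwined by a monic differential operator, of any order and for any seed, their potentials are joined by a finite chain of elementary Bäcklund transformations. The parameters of the chain can be taken to be complex numbers, and all intermediate potentials can be taken free of singularities. Transformations of odd order exist only on the orbit of the zero solution. An example shows that the intertwining operator itself need not factorize.

## 1 Introduction

The Darboux transformation (DT) is a basic tool of soliton theory. It carries a spectral problem into another of the same form, and so yields Bäcklund transformations (BT) and explicit solutions of the associated nonlinear equation [12]. For the Schrödinger operator the picture is complete: every monic intertwining operator is a product of first order ones (see [5] for the history).

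The supersymmetric KdV (sKdV) systems are due to Manin and Radul [10] and Mathieu [11]. The Manin–Radul (MR) system has the Lax operator $\partial^2+\alpha D+u$, and the reduction $u=0$ gives the Manin–Radul–Mathieu (MRM) equation. Liu [6] found the first DTs for both, those of the MRM equation being essentially confined to zero energy. Crum formulas for the MR system followed in [7, 4]. For the MRM equation, Liu and Mañas [8] obtained a Pfaffian family of binary transformations. Liu and Xie [9] found a BT with an arbitrary parameter, and Xue, Levi and Liu [15] found the DT behind it.

On the side of classification, Hill, Li, Shemyakova and Voronov [3, 5] describe the DTs of a general monic operator on the superline by invariant subspaces, and factorize them into operators of first order in $D$. This does not settle the MRM case, because those factors do not respect the condition $u=0$. Moreover, their argument selects an eigenfunction in the kernel of the intertwiner, and in the presence of odd constants there may be none. To our knowledge, it has remained unknown whether the MRM equation has DTs beyond those generated by the known ones.

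The present paper shows that it has none. We assume only that two MRM operators are intertwined by a monic operator. No reduction condition is imposed on the intertwiner, and no genericity condition on the seed. We prove that the two potentials are then joined by a nonsingular chain of the transformations of [6, 15], with numerical parameters and without enlarging the algebra of constants.

The proof first replaces the intertwiner by one that preserves a bilinear form. It then establishes a generation theorem for a twisted loop supergroup, in the spirit of the theorems of Uhlenbeck [14] and of Donaldson, Fox and Goertsches [1] for ordinary loop groups. The idea of gaining nonsingular factors at the cost of a polynomial in the Lax operator appears, for the Schrödinger equation, in [13].

Section 2 states the main theorem and sets up the matrix form of the problem. Section 3 reduces an arbitrary DT to an orthogonal one, and section 4 resolves orthogonal DTs into chains. Section 5 treats the time evolution and gives an indecomposable DT. The last section is a short summary.

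*Convention.* $R$ is a complex Grassmann algebra with finitely many generators, and $\mathfrak m$ is the ideal they generate. A bar denotes the body, that is, reduction modulo $\mathfrak m$; it leaves $\theta$ untouched. Superfields are written $\phi=\phi_0+\theta\phi_1$. Their components lie in $\mathcal O\otimes R$, where $\mathcal O$ is the ring of complex valued analytic functions on an open real interval $I$, unless they are said to be meromorphic. We put $D=\partial_\theta+\theta\partial$. The order of an operator counts powers of $D$. A monic operator has leading coefficient $1$ and the parity of its order. Identities for even superfields are required to persist when further odd constants are adjoined.

## 2 Darboux Transformations

The MRM equation and its Lax operator are

$$4\alpha_t=\alpha_{xxx}+3(\alpha D\alpha)_x,\qquad L=\partial^2+\alpha D=(D^3+\alpha)D, \tag{1}$$

where $\alpha$ is odd. Time is fixed until section 5. A *DT from $\alpha$ to $\hat\alpha$* is a monic differential operator $T$ with

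$$TL=\hat LT,\qquad \hat L=\partial^2+\hat\alpha D .$$

More generally, a *rational intertwiner* is a pseudodifferential operator $A\,c(L)^{-1}$, where $A$ is differential, $AL=\hat LA$ and $0\ne c\in\mathbb C[\lambda]$.

The formal adjoint is defined by $D^*=-D$, $f^*=f$ and $(AB)^*=(-1)^{|A||B|}B^*A^*$. We put

$$A^\dagger=D^{-1}A^*D .$$

This is again an involution with the same product rule, and $L^\dagger=L$. The known elementary transformation reads as follows; the case $p=0$ is from [6] and the general case from [15].

**Proposition 2.1.** *Let $p\in\mathbb C$ and let $\delta$ be an odd solution of*

$$\delta_x+\delta D\delta-2p\delta+\alpha=0. \tag{2}$$

*Put $E=\partial-\delta D+p$ and $\hat\alpha=\alpha+2\delta_x$. Then $E^\dagger E=p^2-L$, $EE^\dagger=p^2-\hat L$ and $EL=\hat LE$.*

*Proof.* We have $E^\dagger=-\partial-\delta D+p$. Multiplying out gives the first two identities, and they imply the third. ∎

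We call $E$ a *step* with parameter $p$, and a finite sequence of consecutive steps a *chain*. Chains can be reversed, since $-E^\dagger$ is a step from $\hat\alpha$ to $\alpha$ with parameter $-p$. Our main result is the following.

**Theorem 2.2.** *Let $\alpha$ and $\hat\alpha$ be analytic on $I$, and let $T$ be any DT from $\alpha$ to $\hat\alpha$.*

*(a) There is a chain $E_1,\dots,E_r$ from $\alpha$ to $\hat\alpha$ whose parameters are complex numbers and whose coefficients are $R$-valued and analytic on all of $I$. Thus $T=E_r\cdots E_1Z$, where $Z$ is a rational intertwiner of $L$ with itself.*

*(b) If $T^\dagger T$ is a polynomial in $L$ with coefficients in $R$, the chain can be chosen so that $Z$ is a rational function of $L$.*

*(c) If the order of $T$ is odd, then both $\alpha$ and $\hat\alpha$ are joined to $0$ by such chains.*

*Remarks.*

(i). The theorem covers every sequence of DTs and inverse DTs of MR operators that begins and ends with $u=0$, whatever happens in between. Indeed, the kernel of a DT $T$ is finite dimensional over $\mathbb C$, so some polynomial $c(L)$ annihilates it. Then $c(L)=T'T$, and $T'$ is a DT in the opposite direction.

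(ii). Proposition 2.1 also holds for even $p\in R$. By (b), such a transformation is a chain with numerical parameters, up to a rational function of $L$.

We now pass to components. With $\alpha=\xi+\theta u$, where from now on $u$ denotes this component, $L$ acts on $(\phi_0,\phi_1)^t$ as

$$L=\begin{pmatrix}\partial^2&\xi\\-\xi\partial&\partial^2+u\end{pmatrix},\qquad \bar L=\operatorname{diag}(\partial^2,H),\quad H=\partial^2+\bar u .$$

For $\Phi=(\phi_0,\phi_0',\phi_1,\phi_1')^t$, the equation $L\phi=\lambda\phi$ becomes

$$\Phi_x=U\Phi,\qquad U=\begin{pmatrix}0&1&0&0\\ \lambda&0&-\xi&0\\0&0&0&1\\0&\xi&\lambda-u&0\end{pmatrix}. \tag{3}$$

A $4\times4$ matrix is even if its diagonal $2\times2$ blocks have even entries and its other blocks have odd entries. For even vectors we put

$$\omega(\Phi,\Psi)=\phi_0'\psi_0'-\lambda\phi_0\psi_0+\phi_1'\psi_1-\phi_1\psi_1'. \tag{4}$$

This form occurs as a constraint in [8]. Its Gram matrix is $\operatorname{diag}(Q,\Omega)$, where

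$$Q=\begin{pmatrix}-\lambda&0\\0&1\end{pmatrix},\qquad \Omega=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad J:=\Omega^{-1}Q=\begin{pmatrix}0&1\\ \lambda&0\end{pmatrix}.$$

The matrices skew with respect to $Q$ are the multiples of $J$, and $J^2=\lambda$. We write $\mathsf A^\sharp$ for the $\omega$-adjoint of an even matrix $\mathsf A$.

**Proposition 2.3.** *(a) A rational intertwiner $A$ acts on the solutions of (3) by a matrix $\mathsf A(x,\lambda)$. This identifies rational intertwiners with the solutions of $\mathsf A_x=\hat U\mathsf A-\mathsf AU$ that are polynomial in $\lambda$ up to a denominator in $\mathbb C[\lambda]$. The operator $A$ is differential if and only if $\mathsf A$ is polynomial.*

*(b) The form $\omega$ is constant on solutions. The operator $A^\dagger$ is a rational intertwiner in the opposite direction, and for even $A$ its matrix is $\mathsf A^\sharp$.*

*Proof.* (a) Differential operators in $D$ are the same as $2\times2$ matrices of ordinary differential operators. Each is uniquely $\sum_i(a_i+b_i\partial)L^i$ with matrix functions $a_i,b_i$, and acts on solutions as $\sum_i(a_i+b_i\partial)\lambda^i$. This gives rows 1 and 3 of $\mathsf A$, and rows 2 and 4 follow by differentiation. The operator intertwines exactly when it maps solutions to solutions for every $\lambda$. Denominators cause no difficulty.

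(b) We may assume that $A$ is differential. Then $LA^\dagger=A^\dagger\hat L=(D^3+\alpha)A^*D$ is differential, which gives the assertion on rationality.

For an even differential operator $A$, odd $\chi$ and even $\psi$, there is a unique bilinear differential expression $[\chi,\psi]_A$ with

$$D[\chi,\psi]_A=\chi A\psi-(A^*\chi)\psi .$$

By uniqueness, $[\chi,\psi]_{AB}=[\chi,B\psi]_A+[A^*\chi,\psi]_B$. Using $L^*D=DL$, we find

$$[D\phi,\psi]_L=\phi_x\psi_x-(L\phi)\psi+(D\phi_x)(D\psi)-(D\phi)(D\psi_x).$$

On solutions this is annihilated by $D$, and its value at $\theta=0$ is (4). Now apply the product rule to $(\hat L-\lambda)A=A(L-\lambda)$, with $\chi=D\hat\phi$ for a solution $\hat\phi$. We get

$$[D\hat\phi,A\psi]_{\hat L}=[A^*D\hat\phi,\psi]_L=[DA^\dagger\hat\phi,\psi]_L,$$

as required. ∎

If $\delta=\sigma+\theta v$ and $w=p-v$, the matrix of a step is [15]

$$\mathsf E(p,w,\sigma)=\begin{pmatrix}p&1&-\sigma&0\\ \lambda&p&-(p+w)\sigma&-\sigma\\0&\sigma&w&1\\ \lambda\sigma&(p+w)\sigma&\lambda-p^2+w^2&w\end{pmatrix}. \tag{5}$$

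Equation (2) is a first order system for $(\sigma,v)$, so $w$ and $\sigma$ may be prescribed freely at one point.

## 3 Orthogonal Darboux Transformations

A rational intertwiner $S$ is called *orthogonal* if it is even and monic and $S^\dagger S\in\mathbb C(L)$. Chains are orthogonal, but a general DT is not. This section shows that an orthogonal intertwiner between the same two potentials can always be found.

We use repeatedly that a matrix or pseudodifferential operator with invertible body is invertible. In particular, an idempotent matrix $\mathsf e$ is conjugate to its body by $\mathsf e\bar{\mathsf e}+(1-\mathsf e)(1-\bar{\mathsf e})$. Hence $\mathsf e$ maps a basis of the image of $\bar{\mathsf e}$ to a basis of its own image.

**Proposition 3.1.** *Let $T$ be a DT of even order. There is a monic operator $Z$ of order $0$ such that $Z$ and $Z^{-1}$ are rational intertwiners of $L$ with itself and $TZ^{-1}$ is orthogonal.*

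*Proof.* Let the order be $2n$ and put $C=(-1)^nT^\dagger T$. This operator is monic and self-adjoint, and it commutes with $L$.

The body of $T$ is diagonal. Its first entry commutes with $\partial^2$, so it is a polynomial $t(\partial)$ with constant coefficients. Hence $\bar{\mathsf T}=\operatorname{diag}(t(J),\mathsf T_1)$. By Proposition 2.3, the blocks of $\bar{\mathsf T}^\sharp\bar{\mathsf T}$ are the scalars $t(-J)t(J)$ and $\det\mathsf T_1$. The latter is a ratio of Wronskians and does not depend on $x$. Therefore

$$\bar C=\operatorname{diag}\big(c_0(\partial^2),\,c_1(H)\big),$$

where $c_0,c_1\in\mathbb C[\lambda]$ are monic of degree $n$.

Put $B=C\,c_1(L)^{-1}$. It is monic of order $0$, so the binomial series in $B-1$ defines a monic self-adjoint pseudodifferential operator $B^{1/2}$. A power of $(B-1)(B-c_0/c_1)$ vanishes, so $B^{-1}$ is rational. It suffices to find a monic rational $Z$ of order $0$, commuting with $L$, such that

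$$Z^\dagger Z=B. \tag{6}$$

Indeed, $Z^{-1}=B^{-1}Z^\dagger$ is then rational, and $S=TZ^{-1}$ satisfies $S^\dagger S=(-1)^nc_1(L)$.

If $c_0=c_1$, then $B-1$ has zero body and is nilpotent. The binomial series terminates, and we take $Z=B^{1/2}$.

Suppose that $c_0\neq c_1$. The Chinese remainder theorem gives a self-adjoint idempotent $e\in\mathbb C(L)[B]$ with body $\operatorname{diag}(1,0)$. We can then write

$$B=\big((c_0/c_1)e+1-e\big)(1+N),$$

where $N\in\mathbb C(L)[B]$ is nilpotent.

We next construct a rational intertwiner $j$ of $L$ with itself such that

$$j^\dagger=-j,\qquad je=ej=j,\qquad j^2=Le. \tag{7}$$

Over $\mathcal O\otimes R\otimes\mathbb C(\lambda)$, the first two columns of $\mathsf e$ form a basis of its image. Their Gram matrix has body $Q$. The Gram–Schmidt process makes it exactly $Q$, and requires only square roots of elements with body $1$. The operator $\partial-U$ preserves the image of $\mathsf e$, its kernel and the form $\omega$. In the new basis it therefore takes the form $\partial+hJ$ for some function $h$. Let $\mathsf j$ act as $J$ in this basis, and as zero on the kernel of $\mathsf e$. Then $\mathsf j$ commutes with $\partial-U$, and Proposition 2.3 gives (7).

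Now let $r(k)=r_0(k^2)+kr_1(k^2)\in\mathbb C(k)$ satisfy

$$r(k)r(-k)=(c_0/c_1)(k^2). \tag{8}$$

By (7), equation (6) is solved by

$$Z=\big(r_0(L)e+r_1(L)j+1-e\big)(1+N)^{1/2}.$$

It remains to choose $r$ so that $Z$ is monic. Let $\rho=(c_0/c_1)^{1/2}\in1+\lambda^{-1}\mathbb C[[\lambda^{-1}]]$. Then

$$B^{1/2}=\big(\rho(L)e+1-e\big)(1+N)^{1/2},$$

because the two sides commute, have the same square and have the same invertible body. Thus

$$Z-B^{1/2}=\big((r_0-\rho)(L)\,e+r_1(L)\,j\big)(1+N)^{1/2}.$$

Since $e$, $j$ and $N$ do not depend on $r$, this has negative order as soon as $r(k)-\rho(k^2)$ vanishes to sufficiently high order at $k=\infty$.

Such an $r$ exists. Write $c_i(k^2)=(-1)^nt_i(k)t_i(-k)$ with monic polynomials $t_i$, and put $y=t_0/(t_1\rho(k^2))$. Then $y(\infty)=1$ and $y(k)y(-k)=1$, so $y=q(k)/q(-k)$ for the series $q=1+y$. Let $q_l\in\mathbb C[k^{-1}]$ be the truncation of $q$ modulo $k^{-l}$. The function

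$$r(k)=\frac{t_0(k)\,q_l(-k)}{t_1(k)\,q_l(k)}$$

satisfies (8), and $r-\rho(k^2)=O(k^{-l})$. ∎

The case of odd order reduces to the even one.

**Proposition 3.2.** *If there is a DT of odd order from $\alpha$ to $\hat\alpha$, then there are DTs of even order from $0$ to $\alpha$ and from $0$ to $\hat\alpha$.*

*Proof.* Let $T$ have odd order $m$. Up to sign, $LT^\dagger$ is a DT of odd order in the opposite direction, so it is enough to treat $\alpha$.

The body of $T$ is off-diagonal. Its upper right entry is an ordinary differential operator $T_0$, with leading coefficient $1$, such that $T_0H=\partial^2T_0$. Put $\lambda=k^2$. The functions $\psi_\pm=T_0^*e^{\pm kx}$ solve $H\psi=k^2\psi$, and their Wronskian is a nonzero polynomial in $k$. Hence the solutions $e^{kx},e^{-kx},\theta\psi_+,\theta\psi_-$ give the body of (3) a fundamental matrix

$$\Xi\operatorname{diag}(e^{kx},e^{-kx},e^{kx},e^{-kx}),$$

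where $\Xi$ is invertible over $\mathcal O\otimes\mathbb C(k)$.

For the appropriate sign, $C=\pm T^\dagger T$ is monic of order $2m$ and commutes with $L$. Its body preserves parity, and it preserves the property of being $e^{\pm kx}$ times a rational function of $k$. So it multiplies the four solutions by rational functions

$$c_0(k),\quad c_0(-k),\quad c_1(k),\quad c_1(-k),\qquad c_i(k)=k^m+\cdots.$$

Since $m$ is odd, neither of $c_0(k),c_1(k)$ equals either of $c_0(-k),c_1(-k)$. There is therefore an idempotent $\Pi\in\mathbb C(k)[\mathsf C]$ whose body projects onto the first and third columns of $\Xi$.

The images of these two columns under $\Pi$ form a basis of the image of $\Pi$. In this basis (3) becomes $y_x=(k+N)y$ with $\bar N=0$. The Picard series of $y_x=Ny$ terminates, and its terms have entries in $\mathcal O\otimes R\otimes\mathbb C(k)$. We obtain an even $2\times2$ matrix $a(x,k)$ over this ring with

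$$L(ae^{kx})=k^2ae^{kx},\qquad \bar a=\operatorname{diag}(1,\psi_+e^{-kx}).$$

The pseudodifferential operator $A=a(x,\partial)$ is invertible and satisfies $LA=A\partial^2$.

There is also a formal dressing operator $S_0=1+s_1D^{-1}+\cdots$ with $LS_0=S_0\partial^2$, whose coefficients are found by successive integrations [10]. The operator $A^{-1}S_0$ commutes with $\partial^2$, so it is a matrix series in $\partial^{-1}$ with constant coefficients. If $b$ is a sufficiently long truncation of this series, then $Ab$ is monic of order $0$ and $LAb=Ab\,\partial^2$. Multiplying on the right by a monic polynomial in $\partial$ clears the denominators and gives a DT of even order from $0$ to $\alpha$. ∎

## 4 Chains of Darboux Transformations

In this section potentials and operators may have poles on $I$. The poles are removed in Proposition 4.4.

Fix $p\in\mathbb C$ and put

$$z=\lambda-p^2,\qquad \mathbb O=\mathbb C[[z]],\qquad \mathbb K=\mathbb C((z)).$$

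Let $V$ be the module of local solutions of (3) that are formal Laurent series in $z$. Let $M\subset V$ consist of those without negative powers, so that $M/zM=\ker(L-p^2)$.

We consider only potentials for which, for every $p$, the coefficients of all these series continue meromorphically to $I$. Analytic potentials have this property. A step with meromorphic $\delta$ preserves it, because $\mathsf E$ maps $V$ onto $\hat V$.

A graded submodule $W\subset\ker(L-p^2)$ is called *admissible* if it is a free direct summand of rank $1|1$, is isotropic for $\omega$, and contains the radical of $\omega$. The radical is zero for $p\neq0$ and consists of the constant functions for $p=0$.

**Proposition 4.1.** *The admissible submodules are exactly the kernels of the steps with parameter $\pm p$. If $W=\ker E$, then*

$$\mathsf E^{-1}\hat M=\{\Phi\in z^{-1}M:\ z\Phi \bmod z\in W\}. \tag{9}$$

*Proof.* Let $W$ be admissible. Its body is spanned by an even solution and by $\theta\psi$, where $H\psi=p^2\psi$ and $\psi\ne0$. The even solution is isotropic, so its component $\phi_0$ does not vanish. At a regular point $x_0$ with $\psi(x_0)\neq0$, the module $W$ is therefore a graph

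$$\phi_0'=-q\phi_0+\sigma\phi_1,\qquad \phi_1'=\tau\phi_0-w\phi_1,$$

with $q,w$ even and $\sigma,\tau$ odd. On this graph

$$\omega(\Phi,\Phi)=(q^2-p^2)\phi_0^2+2(\tau-q\sigma)\phi_0\phi_1 .$$

Isotropy thus means $\tau=q\sigma$ and $q^2=p^2$. For $p\neq0$ this gives $q=\pm p$. For $p=0$ we get $q=0$, because $1\in W$.

The graph is now the kernel of $\mathsf E(q,w,\sigma)$ at $\lambda=p^2$. Solving (2) with these initial values gives a step with kernel $W$. If $\chi\in W$ is an odd solution with body $\theta\psi$, then

$$\delta=\frac{\chi_x+q\chi}{D\chi}, \tag{10}$$

so $\delta$ continues meromorphically to $I$. The same computation shows that the kernel of every step is admissible.

Finally, $z\mathsf E^{-1}=-\mathsf E^\sharp$ is polynomial in $\lambda$. Hence $\mathsf E^{-1}\hat M\subset z^{-1}M$, and (9) follows. ∎

Note that the step changes the body of the potential by

$$\bar u\mapsto\bar u+2(\ln\psi)_{xx}, \tag{11}$$

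and that every nonzero solution $\psi$ of $H\psi=p^2\psi$ occurs for some step.

Let $G$ be the group of even matrices $g$ over $\mathbb K\otimes R$ with $g^\sharp g\in\mathbb K^\times$. Let $G_0$ be the subgroup preserving $M_0=(\mathbb O\otimes R)^4$. Put

$$\mathsf E_\pm=\mathsf E(\pm p,0,0)=\operatorname{diag}\left(J\pm p,\ \begin{pmatrix}0&1\\z&0\end{pmatrix}\right),\qquad \mathsf E_+\mathsf E_-=z .$$

**Proposition 4.2.** *The group $G$ is generated by $G_0$, the scalars $\mathbb K^\times$ and $\mathsf E_\pm$.*

*Proof.* Let $G'$ be the subgroup they generate. With $o=\operatorname{diag}(1,1,\Omega)\in G_0$, we have

$$s:=z^{-1}\mathsf E_+\,o\,\mathsf E_-\,o=\operatorname{diag}(1,1,z^{-1},z)\in G'.$$

First let $g=\operatorname{diag}(g_0,g_1)\in G$ have entries in $\mathbb K$. The block $g_0$ conjugates $J$ to $\pm J$. After multiplying by $\operatorname{diag}(-1,1,1,1)\in G_0$ if necessary, we have $g_0\in\mathbb K[J]$.

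For $p=0$, the ring $\mathbb O[J]$ is a discrete valuation ring with uniformizer $J$. For $p\neq0$, it is a product of two such rings, with uniformizers $J-p$ and $J+p$. Multiplying by powers of $\mathsf E_\pm$ therefore makes $g_0$ a unit of $\mathbb O[J]$, and a further factor from $G_0$ makes $g_0=1$. Then $g_1\in SL_2(\mathbb K)$. By the Smith normal form, this group is generated by $SL_2(\mathbb O)$ and $\operatorname{diag}(z^{-1},z)$. Hence $g\in G'$.

It remains to treat $g$ with body $1$, for which $g^\sharp g=1$. For a $2\times2$ matrix $b$ over $\mathbb K$, put

$$Y(b)=\begin{pmatrix}0&b\\ \Omega^{-1}b^tQ&0\end{pmatrix}.$$

By (4), the skew even matrices are the sums of two kinds of terms:

- $\epsilon Y(b)$, with $\epsilon\in R$ an odd monomial;
- $\nu X$, with $\nu\in R$ an even monomial and $X\in\mathbb KJ\oplus\mathfrak{sl}_2(\mathbb K)$.

The matrix $1+\epsilon Y(b)$ lies in $G$, and it lies in $G_0$ if $b$ has entries in $\mathbb O$. Conjugation by $s$ multiplies the two columns of $b$ by $z$ and $z^{-1}$. So $1+\epsilon Y(b)\in G'$ when $b$ has a single nonzero column. Since these elements multiply by adding the $b$'s, the same holds for every $b$.

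For odd $\epsilon,\eta$ and $a\in\mathbb K$, the group commutator of $1+\frac a2\epsilon Y(b)$ and $1+\eta Y(b)$ is exactly

$$1+\epsilon\eta\,a\,Y(b)^2,\qquad Y(b)^2=\operatorname{diag}\big((\det b)J,\ \Omega^{-1}b^tQb\big).$$

If the first row of $b$ is zero, these squares span $\mathfrak{sl}_2(\mathbb K)$. The choice $b=1$ supplies the direction $J$. Every even monomial of positive degree is a product $\epsilon\eta$ of two odd ones.

Now suppose $g\equiv1$ modulo $\mathfrak m^i$, with $i\geq1$. Its term of degree $i$ is skew, so it can be cancelled by a product of the elements of $G'$ just constructed. Since $\mathfrak m$ is nilpotent, induction on $i$ gives $g\in G'$. ∎

**Proposition 4.3.** *Every orthogonal intertwiner has the form $S=E_r\cdots E_1\,\varrho(L)$, where $E_1,\dots,E_r$ is a chain with meromorphic coefficients and $\varrho\in\mathbb C(\lambda)$.*

*Proof.* A *frame* at $p^2$ is an even linear isomorphism $F:(\mathbb K\otimes R)^4\to V$ that maps $M_0$ onto $M$ and multiplies $\omega$ by an element of $\mathbb K^\times$. Prescribing Cauchy data at a regular point gives a frame. Any other frame differs from this one by an element of $G_0$, so its multiplier is a unit of $\mathbb O$. Modulo $z$, a frame therefore preserves admissibility.

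Call $g\in G$ *realizable* if, for every potential and every frame $F$, there are a chain $T'$ with parameters $\pm p$ and an integer $i$ such that $z^i\mathsf T'Fg$ is a frame of the final potential. Products of realizable elements are realizable, and so are the elements of $G_0$ and the scalars.

The image under $F$ of the kernel of $\mathsf E_\pm$ at $z=0$ is admissible. By Proposition 4.1 it is the kernel of a step $E$. By (9), $\mathsf E^{-1}\hat M=F\mathsf E_\pm^{-1}M_0$, so $\mathsf EF\mathsf E_\pm^{-1}$ is a frame. Thus $\mathsf E_\pm^{-1}$ and $\mathsf E_\mp=z\mathsf E_\pm^{-1}$ are realizable. By Proposition 4.2, every element of $G$ is realizable.

Let $S$ be orthogonal, from $\alpha$ to $\hat\alpha$. The matrices $\mathsf S^{\pm1}$ have denominators in $\mathbb C[\lambda]$, so $\mathsf SM=\hat M$ at all but finitely many points $p^2$. At an exceptional point, choose frames $F,\hat F$ and realize

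$$g=F^{-1}\mathsf S^{-1}\hat F\in G$$

by a chain $T'$ and an integer $i$. Then $z^i\mathsf T'\mathsf S^{-1}\hat F$ is a frame. This says that $p^2$ is not exceptional for the orthogonal intertwiner

$$S\,(L-p^2)^{-i}\,T'^{-1}.$$

No new exceptional point appears, because $z^i\mathsf T'$ is regular and invertible at every other value of $\lambda$.

After finitely many repetitions we reach an orthogonal $S'$ without exceptional points. Both $\mathsf S'$ and $\mathsf S'^{-1}$ are then polynomial in $\lambda$. So $S'$ and $S'^{-1}$ are monic differential operators, which forces $S'=1$. ∎

*Remark.* The proof also parametrizes the orthogonal intertwiners starting from $\alpha$. At finitely many points $p^2$, the module $\mathsf S^{-1}\hat M$ may be prescribed to be $FgM_0$ with an arbitrary $g\in G$, and it equals $M$ elsewhere. These data determine $S$ uniquely.

**Proposition 4.4.** *Suppose that a chain of $r$ meromorphic steps joins two potentials analytic on $I$. Then they are also joined by a chain of $3r$ steps analytic on $I$. The product of the new chain is that of the old one times a polynomial in $L$.*

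*Proof.* We use a count of pole orders familiar from [2]. By (11), a potential reached from an analytic one by a chain has, at each $a\in I$, the body

$$-2\nu(x-a)^{-2}+\text{analytic terms},$$

where $\nu$ is the order at $a$ of the product of the functions $\psi$ used. All eigenfunctions of the corresponding operator $H$ are meromorphic. At any given energy their orders at $a$ take two values, and both solve the indicial equation. So these values are $-m$ and $m+1$, for an integer $m=m(a)\geq0$ with $2\nu=m(m+1)$.

The order $m+1$ occurs on exactly one line of eigenfunctions. A step with $\psi$ on this line changes $m$ to $m+1$, and any other step changes it to $\max(m-1,0)$. In particular, $m\leq r$ along the given chain.

Call $\psi$ *generic* if it lies on this line for no $a\in I$. Outside a countable subset of $I$ the line depends analytically on $a$. The nongeneric lines therefore form a set of measure zero in $\mathbb{CP}^1$.

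Choose $q\neq0$ such that $q^2$ differs from the squares of the parameters of $E_1,\dots,E_r$. The bodies of these steps identify the eigenspaces at energy $q^2$ along the chain. We may thus choose $\psi$ so that it and all its images are generic. Let $X_0$ be a step with parameter $q$ built on $\psi$.

The modules $E_i(\ker X_{i-1})$ and $X_{i-1}(\ker E_i)$ are admissible. Proposition 4.1 gives, inductively, steps $X_i$ and $E_i'$ with these kernels. The monic operators $X_iE_i$ and $E_i'X_{i-1}$ have the same kernel, so

$$X_iE_i=E_i'X_{i-1}.$$

Thus $E_1',\dots,E_r'$ is a chain, along which every $m$ has been replaced by $\max(m-1,0)$. Moreover,

$$(-X_r^\dagger)\,E_r'\cdots E_1'\,X_0=E_r\cdots E_1\,(L-q^2).$$

Repeat this construction $r$ times. The end potentials have $m\equiv0$ throughout, and so do all potentials of the last chain. Go from $\alpha$ through the successive steps $X_0$, then along the last chain, then back through the reversed steps $X_r$. This gives $3r$ steps between potentials with $m\equiv0$.

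In each of these steps $\psi$ has neither zeros nor poles. By (10) and induction along the chain, every $\delta$ is analytic on $I$. ∎

*Proof of Theorem 2.2.* For $T$ of even order, (a) follows from Propositions 3.1, 4.3 and 4.4. Under the hypothesis of (b), the order is even and $c_0=c_1$ in the proof of Proposition 3.1. The operator $B^{1/2}$ is then a rational function of $L$, and (b) follows.

For odd order, Proposition 3.2 and the even case give (c). Reversing the chain from $0$ to $\alpha$ and following it by the chain from $0$ to $\hat\alpha$ gives (a). ∎

## 5 Solutions of the Supersymmetric KdV Equation

We now restore the time variable. It is enough to assume the intertwining relation at a single instant.

**Proposition 5.1.** *Let $\alpha$ and $\hat\alpha$ be analytic solutions of (1) near $I\times\{0\}$, related by a DT at $t=0$. Then, near $I\times\{0\}$, they are joined by a chain of steps with constant complex parameters in which every potential is an analytic solution of (1).*

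*Proof.* Put

$$\mathcal K(\alpha)=4\alpha_t-\alpha_{xxx}-3(\alpha D\alpha)_x,\qquad \mathcal G=4\delta_t-\delta_{xxx}-3(2p-D\delta)(\delta D\delta)_x .$$

The super Gardner map [11, 9] gives the identities

$$\mathcal K(2p\delta-\delta D\delta\mp\delta_x)=\big(2p-(D\delta)-\delta D\mp\partial\big)\mathcal G. \tag{12}$$

Take the chain of Theorem 2.2 at $t=0$ and consider its first step. Eliminating $x$-derivatives by (2) turns $\mathcal G=0$ into an ordinary differential system in $t$ on a line $x=x_0$. Solve this system, and then extend $\delta$ in $x$ by (2).

By (12) with the upper sign, the components of $\mathcal G$ satisfy a linear homogeneous system in $x$. They vanish at $x_0$, so $\mathcal G=0$. By (12) with the lower sign, $\alpha+2\delta_x$ solves (1).

Repeating this along the chain, we reach an analytic solution that agrees with $\hat\alpha$ at $t=0$. Equation (1) determines all $t$-derivatives at $t=0$, so this solution is $\hat\alpha$. ∎

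Next we show that the factor $Z$ in Theorem 2.2 cannot be omitted, even in case (b). Let $R$ have generators $e_1,\dots,e_4$, and put

$$\epsilon=e_1e_2e_3,\qquad \eta=e_1e_2e_4,\qquad \zeta=e_1e_3e_4 .$$

All products of two of these vanish. Define

$$T=\partial^2-1+\zeta D^3-\epsilon Y_+-\eta Y_-,\qquad Y_\pm=e^{\pm2x}D(\partial\mp1).$$

**Proposition 5.2.** *$T$ is an orthogonal DT from $0$ to $4\epsilon e^{2x}-4\eta e^{-2x}$, which is the initial value of the solution $4\epsilon e^{2x+2t}-4\eta e^{-2x-2t}$ of (1). No monic right factor $T'$ of $T$ of order $1$, $2$ or $3$ satisfies $T'\partial^2=L'T'$ for a differential operator $L'$.*

*Proof.* For $\alpha=0$, equation (2) has the solution $\delta=\epsilon e^{2x}$ when $p=1$, and $\delta=\eta e^{-2x}$ when $p=-1$. Multiplying the corresponding steps on the right by $\partial\mp1$ gives $\partial^2-1-\epsilon Y_+$ and $\partial^2-1-\eta Y_-$. The operator $\zeta D^3$ is skew and commutes with $\partial^2$. Since products of the odd constants vanish, the three contributions add. This gives the stated potential and $T^\dagger T=(\partial^2-1)^2$.

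Suppose that $T'$ exists. Its kernel is invariant under $\partial^2$. For $\phi\in\ker T'\subset\ker T$ we have

$$(\partial^2-1)\phi=-\zeta D^3\phi+\epsilon Y_+\phi+\eta Y_-\phi .$$

Apply $T'$ and compare the terms of degree three in the generators. It follows that $\ker\bar T'$ is invariant under each of $D^3$, $Y_+$ and $Y_-$. It is a nonzero proper graded subspace of $\ker(\partial^2-1)$.

Invariance under $D^3$ forces it to be one of the two planes $\langle e^{\pm x},\theta e^{\pm x}\rangle$. But $Y_+$ maps the minus plane onto the plus plane, and $Y_-$ does the reverse. This is a contradiction. ∎

*Remark.* By Theorem 2.2(b), this $T$ becomes a product of steps after multiplication by a suitable rational function of $L$. The example also shows that the literal factorization of [3, 5] can fail when odd constants are present.

## 6 Conclusion

We have classified the monic Darboux transformations of the MRM sKdV equation. Two solutions related by any such transformation, even at one instant, are related by finitely many applications of the elementary Bäcklund transformation of [6, 9, 15]. Nilpotent spectral parameters, binary transformations and excursions through the unreduced MR system produce no further solutions.

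Some questions remain. We have no sharp bound on the length of the chain. Our intermediate potentials may be complex when the end potentials are real, so a real version needs separate study. It would also be of interest to know whether Proposition 3.1 extends to self-adjoint Lax operators of higher order.
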